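# Character D-modules as a Drinfeld center: a direct proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bezrukavnikov, Finkelberg and Ostrik proved that character $D$-modules form the Drinfeld center of the category of Harish-Chandra bimodules with a regular generalized central character. We give a short proof that uses no Morita theory. A half-braiding on $M$ determines a linear map $\varphi:\mathcal O(G)\otimes M\to M$. The corresponding $D$-module is the quotient of $\mathcal O(G)\otimes M$ by the largest submodule contained in $\ker\varphi$. The same argument computes the center at a singular central character.

## 1. Introduction

### 1.1. The theorem

Let $G$ be a connected semisimple complex group with Lie algebra $\mathfrak g$, maximal torus $T$ and character lattice $\Lambda\subset\mathfrak t^*$. Put $U=U(\mathfrak g)$ and $\mathcal O=\mathcal O(G)$. Let $Z$ be the center of $U$, and $D$ the ring of differential operators on $G$. Unadorned tensor products are over $\mathbb C$. The letters $V,E$ denote finite-dimensional $G$-modules.

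Let $\chi_\mu$ be the central character of highest weight $\mu$. Fix any $\lambda\in\mathfrak t^*$ and put $\mathfrak m=\ker\chi_\lambda$. Call $\lambda$ *regular* if $\lambda+\rho$ has trivial stabilizer in the Weyl group.

On a locally $Z$-finite left $U$-module, let $e$ be the projection onto the generalized $\chi_\lambda$-eigenspace. It commutes with all $U$-linear maps. For right modules we write $e$ on the right.

A *Harish-Chandra bimodule* is a $U$-bimodule whose adjoint $\mathfrak g$-action integrates to a rational $G$-action. Let $\mathcal H$ be the category of finitely generated Harish-Chandra bimodules killed on both sides by a power of $\mathfrak m$.

The *Drinfeld center* $\mathcal Z(\mathcal H)$ consists of pairs $(M,b)$. Here $M\in\mathcal H$, and $b$ is a *half-braiding*: a family of isomorphisms $b_X:M\otimes_UX\to X\otimes_UM$, natural in $X\in\mathcal H$, with
$$b_{X\otimes_UY}=(1\otimes b_Y)(b_X\otimes1).\tag{1}$$
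Morphisms are bimodule maps commuting with the $b_X$.

For $x\in\mathfrak g$ define vector fields
$$(L_xf)(g)=\tfrac{d}{dt}\big|_{0}f(\exp(-tx)g),\qquad (R_xf)(g)=\tfrac{d}{dt}\big|_{0}f(g\exp(-tx)).$$
Embed $U$ in $D$ by $L$, so that $D=\mathcal O\otimes U=U\otimes\mathcal O$. A $D$-module is a $U$-bimodule via $xa=L_xa$ and $ax=R_xa$. It is conjugation-equivariant exactly when this bimodule is Harish-Chandra.

Let $\mathcal{CS}$ be the category of *character $D$-modules*. These are the finitely generated equivariant $D$-modules on which $Z$ acts locally finitely, with generalized eigenvalues among the $\chi_\mu$, $\mu\in\lambda+\Lambda$.

For a vector $y$ in a rational $G$-module, write $gy=y_1(g)\,y_0$ with $y_1\in\mathcal O$, suppressing a finite sum. For elements of $\mathfrak g$ or of a bimodule, this refers to the adjoint action.

**Theorem.** *The formulas*
$$\mathsf C(A)=(eA,b),\qquad b_X(m\otimes y)=y_0\otimes e(y_1m)$$
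*define a functor $\mathsf C:\mathcal{CS}\to\mathcal Z(\mathcal H)$.*

*(a) If $\lambda$ is regular, $\mathsf C$ is an equivalence of abelian categories.*

*(b) For every $\lambda$, $\mathsf C$ induces an equivalence from the Serre quotient $\mathcal{CS}/\{A:eA=0\}$ to $\mathcal Z(\mathcal H)$.*

Part (a) contains the title theorem of [BFO], namely Theorem 3.6, where $G$ is almost simple and $\lambda$ is rational. Section 5 checks that $\mathsf C$ is the functor of that theorem. The subsequent applications to two-sided cells in [BFO] are not treated here.

### 1.2. Earlier proofs, and what is new

The original proof is the shortest earlier one I know. It passes through two auxiliary Drinfeld centers: that of bimodules with central characters in $\lambda+\Lambda$, and that of all Harish-Chandra bimodules. Its main step [BFO, Lemma 3.7] proves a double commutator theorem for two categories of module endofunctors, and then invokes 2-Morita invariance of the center.

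Bezrukavnikov, Ionov, Tolmachov and Varshavsky [BITV] gave a second proof, using the Springer comonad and completed monodromic Hecke categories. It also covers other sheaf theories, which ours does not. Ben-Zvi and Nadler [BN] proved an $\infty$-categorical counterpart; see also [BGO].

The new point is that **the Morita step and both auxiliary centers are unnecessary**. We write down the inverse functor and verify it by evaluating (1) on a pair of vectors (Lemma 3). Part (b) comes from the same calculation and, to my knowledge, is also new.

Reading a half-braiding through matrix coefficients is an idea from [BFO, Lemma 3.8], where it produces an action of $\mathcal O$. Here it produces only the compressed operators $efe$, which do not form an action. For example, if $\lambda=0$ and $A=\mathcal O$, then $eA=\mathbb C$ and $efe$ is the invariant integral of $f$. We recover the action from its compression in the manner of Stinespring's dilation theorem [S].

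### 1.3. Classical inputs

We use three standard facts, none of which involves $D$-modules or Drinfeld centers.

**(K) Kostant's theorem** ([K]; [BG, §2]). If a left $U$-module $N$ is killed by a power of $\mathfrak m$, then $V\otimes N$ is killed by a product of ideals $\ker\chi_{\lambda+\nu}$, with $\nu$ among the weights of $V$. We also use the analogous finiteness for right modules.

**(F) Harish-Chandra's finiteness theorem** (see [BG, §5]). The category $\mathcal H$ has finitely many simple objects up to isomorphism.

**(T) The translation principle** ([BG, §§3–4]). Suppose $\lambda$ is regular, $\mu\in\lambda+\Lambda$, and $N\ne0$ is a $U$-module with central character $\chi_\mu$. Then $e(V\otimes N)\neq0$ for some $V$. Indeed, translating $N$ to $\chi_\lambda$ and back gives $|W_\mu|$ copies of $N$, where $W_\mu$ is the stabilizer of $\mu+\rho$.

## 2. The functor $\mathsf C$

### 2.1. Elementary identities

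For $x\in\mathfrak g$ and $v\in V$ we have
$$xv_0\otimes v_1=-v_0\otimes L_xv_1,\qquad (xv)_0\otimes(xv)_1=-v_0\otimes R_xv_1,\tag{2}$$
$$R_x=L_{x_0}\circ x_1\quad\text{in }D.\tag{3}$$
The identities (2) follow by differentiation. The equality $g\exp(tx)=\exp(t\operatorname{Ad}_gx)g$ gives $R_x=x_1L_{x_0}$. This is (3), because the function $L_{x_0}(x_1)$ is $g\mapsto\operatorname{tr}\operatorname{ad}(\operatorname{Ad}_gx)=0$.

For any $D$-module $A$, the first identity in (2) says that
$$\tau_v:A\to V\otimes A,\qquad a\mapsto v_0\otimes v_1a,$$
is left $U$-linear, with the diagonal action on the target. The map $v\otimes a\mapsto\tau_v(a)$ is bijective, since the matrix of the representation $V$ is invertible over $\mathcal O$. Hence
$$V\otimes A\cong A^{\oplus\dim V}\quad\text{as left }U\text{-modules}.\tag{4}$$

Let $P_V=V\otimes U$, with the diagonal left action and the right action on $U$. The subspace $V$ generates it freely on either side. Thus $M\otimes_UP_V=M\otimes V$ and $P_V\otimes_UM=V\otimes M$, the latter with the diagonal left action.

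For a Harish-Chandra bimodule $X$ we have $\operatorname{Hom}(P_V,X)=\operatorname{Hom}_G(V,X)$. If $X$ is finitely generated, it therefore has a presentation $P_E\to P_V\to X\to0$.

For such $X$ put $X_k=X/(\mathfrak m^kX+X\mathfrak m^k)\in\mathcal H$. In particular, $U_k=U/\mathfrak m^kU$. If $M\in\mathcal H$, then by (K) both $M\otimes_UX$ and $X\otimes_UM$ are killed on each side by an ideal of finite codimension in $Z$. Hence, for large $k$,
$$M\otimes_UX_k=(M\otimes_UX)e,\qquad X_k\otimes_UM=e(X\otimes_UM).\tag{5}$$

### 2.2. The half-braiding

**Lemma 1.** *Let $A$ be a $D$-module and $X$ a finitely generated Harish-Chandra bimodule. Then*
$$\beta_X:A\otimes_UX\to X\otimes_UA,\qquad a\otimes y\mapsto y_0\otimes y_1a,$$
*is a bimodule isomorphism. It is natural in $A$ and $X$ and satisfies (1).*

*Proof.* Put $\beta(a,y)=y_0\otimes y_1a\in X\otimes_UA$. This is left $U$-linear in $a$, because $\tau_y$ is. By (3),
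$$\beta(a,yx)=y_0x_0\otimes x_1y_1a=y_0\otimes R_x(y_1a)=\beta(a,y)x.$$
By (2), $\beta(a,xy-yx)=-y_0\otimes(R_xy_1)a$. Adding these equations gives $\beta(a,xy)=\beta(ax,y)$. So $\beta_X$ is a well-defined bimodule map.

Naturality is clear, and (1) holds because $\mathcal O$ is commutative. For $X=P_V$, the map $\beta_X$ is the bijection giving (4). Right exactness gives bijectivity for all $X$. ∎

Taking $X=U$ and $y=z\in Z$ shows that $az=za$. So for $A\in\mathcal{CS}$ we have $eA=Ae$. For $X\in\mathcal H$ it follows that $A\otimes_UX=eA\otimes_UX$ and $X\otimes_UA=X\otimes_UeA$. Under these identifications, $\beta$ is the half-braiding in the Theorem.

### 2.3. Finite generation

**Lemma 2.** *If $A\in\mathcal{CS}$, then $eA\in\mathcal H$.*

*Proof.* Since $D$ is noetherian, the submodule $\mathcal O\cdot eA$ is generated by finitely many elements of $eA$. They generate a sub-bimodule $N\in\mathcal H$, and $eA=e(\mathcal ON)$.

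By (F), choose $E$ with $\operatorname{Hom}_G(E,Y)\neq0$ for every nonzero $Y\in\mathcal H$. The matrix coefficients of $E$ span a finite-dimensional space $\mathcal O_E\subset\mathcal O$ stable under $L$ and $R$. So $N'=e(\mathcal O_EN)$ belongs to $\mathcal H$. We show that $Q=eA/N'$ is zero.

Lemma 1 gives natural bimodule maps
$$\gamma_X:N\otimes_UX\to X\otimes_UQ,\qquad n\otimes y\mapsto y_0\otimes e(y_1n),$$
and $\gamma_{P_E}=0$. So $\gamma_X$ factors through $N\otimes_U\bar X$, where $\bar X$ is the quotient of $X$ by the images of all maps $P_E\to X$.

By complete reducibility, $\operatorname{Hom}_G(E,\bar X_k)=0$, so $\bar X_k=0$ for all $k$. By (5), $(N\otimes_U\bar X)e=0$. But $e$ acts on the right of $X\otimes_UQ$ as the identity, so $\gamma_X=0$. Taking $X=P_V$ for all $V$ gives $e(\mathcal ON)\subset N'$. ∎

Thus $\mathsf C$ is well defined.

## 3. The inverse functor

Fix $(M,b)\in\mathcal Z(\mathcal H)$.

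### 3.1. The half-braiding as a linear map

Let $X$ be any finitely generated Harish-Chandra bimodule. Every bimodule map $M\otimes_UX\to X\otimes_UM$ kills $(M\otimes_UX)(1-e)$ and lands in $e(X\otimes_UM)$. So, by (5), $b$ extends uniquely to a natural transformation on all such $X$, namely
$$b_X:\ M\otimes_UX\twoheadrightarrow M\otimes_UX_k\xrightarrow{\,b_{X_k}\,}X_k\otimes_UM\hookrightarrow X\otimes_UM\qquad(k\gg0).$$
The extension need not be invertible or satisfy (1). It does have the following two properties.

**(i)** *$b_U=\mathrm{id}_M$.* Indeed, $U_k\otimes_UU_k=U_k$. So for large $k$, (1) makes $b_{U_k}$ an idempotent automorphism of $M$.

**(ii)** *Equation (1) holds whenever $X\mathfrak m^k=0=\mathfrak m^kY$.* By (K) we can write $X=eX\oplus(1-e)X$ and $Y=Ye\oplus Y(1-e)$. For $(1-e)X$ the source of (1) vanishes, and for $Y(1-e)$ its target vanishes. The remaining summands $eX$ and $Ye$ lie in $\mathcal H$.

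Consider the finitely generated $D$-module
$$S=D\otimes_UM=\mathcal O\otimes M,\qquad x(f\otimes m)=L_xf\otimes m+f\otimes xm.$$
By (K), $Z$ acts on $S$ locally finitely, with generalized eigenvalues among the $\chi_\mu$, $\mu\in\lambda+\Lambda$.

By the Peter–Weyl decomposition of $\mathcal O$, there is a unique linear map $\varphi:S\to M$ such that $b_{P_V}(m\otimes v)=v_0\otimes\varphi(v_1\otimes m)$ for all irreducible $V$. Naturality for the maps $P_V\to X$ then gives
$$b_X(m\otimes y)=y_0\otimes\varphi(y_1\otimes m)\qquad\text{for all }X\text{ and all }y\in X.\tag{6}$$

The left $U$-linearity of $b_{P_V}$, together with (2), gives
$$v_0\otimes\varphi(v_1\otimes xm)=-v_0\otimes\varphi(L_xv_1\otimes m)+v_0\otimes x\varphi(v_1\otimes m).$$
Thus **$\varphi$ is left $U$-linear**. Taking $X=U$ in (6), with $y=1$ and then $y=x\in\mathfrak g$, property (i) gives
$$\varphi(1\otimes m)=m,\qquad x_0\,\varphi(x_1\otimes m)=mx.\tag{7}$$

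### 3.2. The construction

Define
$$\boxed{\ \mathsf F(M,b)=S/K,\qquad K=\{s\in S:\ \varphi(fs)=0\text{ for all }f\in\mathcal O\}.\ }$$
Since $D=U\mathcal O$ and $\varphi$ is $U$-linear, $K$ is the largest $D$-submodule contained in $\ker\varphi$. Morphisms in $\mathcal Z(\mathcal H)$ commute with $\varphi$, so $\mathsf F$ is a functor to $D$-modules.

The following lemma is the heart of the proof.

**Lemma 3.** *For every $s\in S$ we have $es\equiv1\otimes\varphi(s)\pmod K$.*

*Proof.* Given $E$ and $V$, apply (ii) to $X=P_E\otimes_UU_k$ and $Y=U_k\otimes_UP_V$. For large $k$ the target of (1) is
$$X\otimes_UY\otimes_UM=E\otimes e(V\otimes M).$$
Evaluate (1) on $m\otimes w\otimes v$, with $w\in E$ and $v\in V$. By (6), the result is
$$w_0\otimes e\big(v_0\otimes\varphi(v_1w_1\otimes m)\big)=w_0\otimes e\big(v_0\otimes\varphi(v_1\otimes\varphi(w_1\otimes m))\big).$$
Matrix coefficients span $\mathcal O$. So for every $s\in S$, the element $t=s-1\otimes\varphi(s)$ satisfies
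$$e\,(1\otimes\varphi)\,\tau_v(t)=0.$$
The map $(1\otimes\varphi)\tau_v:S\to V\otimes M$ is $U$-linear, so it commutes with $e$. Therefore $v_0\otimes\varphi(v_1\cdot et)=0$ for all $V$ and $v$. This says that $et=es-1\otimes\varphi(s)$ lies in $K$. ∎

**Proposition 4.** *The module $A=\mathsf F(M,b)$ belongs to $\mathcal{CS}$, and $\mathsf C(A)\cong(M,b)$ naturally.*

*Proof.* By (7), $m\mapsto1\otimes m$ embeds $M$ in $A$ as a left $U$-module. Lemma 3 says that
$$eA=M,\qquad e(fm)=\varphi(f\otimes m).\tag{8}$$
The operator $R_x$ commutes with the left $U$-action, so it preserves $eA$. By (3), (8) and (7),
$$R_xm=eR_xm=x_0\,e(x_1m)=x_0\,\varphi(x_1\otimes m)=mx.$$
So $eA=M$ as bimodules.

By the Leibniz rule, the surjection $\mathcal O\otimes M\to A$ intertwines the diagonal adjoint action of $\mathfrak g$ with the operators $L_x-R_x$. Hence $A$ is Harish-Chandra. It inherits the other defining properties of $\mathcal{CS}$ from $S$. Finally, (6) and (8) say that the half-braiding of $\mathsf C(A)$ is $b$. ∎

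## 4. Proof of the Theorem

Proposition 4 gives $\mathsf C\mathsf F\cong\mathrm{Id}$.

Conversely, let $A\in\mathcal{CS}$ and $(M,b)=\mathsf C(A)$. Let $\pi:S=D\otimes_UM\to A$ be the action map. By Lemma 1, the formula $m\otimes y\mapsto y_0\otimes e(y_1m)$ extends $b$ naturally to all finitely generated Harish-Chandra bimodules. The uniqueness in §3.1 gives $\varphi=e\pi$.

Hence $\ker\pi\subset K$, and we have natural morphisms
$$A\ \hookleftarrow\ \pi(S)\ \twoheadrightarrow\ S/K=\mathsf F\mathsf C(A).\tag{9}$$
The cokernel of the inclusion is killed by $e$, because $eA\subset\pi(S)$. The kernel $\pi(K)$ of the surjection is killed by $e$, because $e\pi(K)=\varphi(K)=0$.

**Proof of (b).** The functor $\mathsf C$ inverts every morphism whose kernel and cokernel are killed by $e$, so it descends to the Serre quotient. In that quotient both arrows in (9) are isomorphisms. Thus $\mathsf F$ is a quasi-inverse.

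**Proof of (a).** It remains to show that $eA\ne0$ when $\lambda$ is regular and $0\neq A\in\mathcal{CS}$. Choose a nonzero $U$-submodule $N\subset A$ with a central character. By (T), $e(V\otimes N)\neq0$ for some $V$. By (4),
$$e(V\otimes N)\subset e(V\otimes A)\cong(eA)^{\oplus\dim V}.$$
So $eA\neq0$. ∎

## 5. Agreement with the horocycle functor

The functor $\widehat{hc}$ of [BFO] is introduced geometrically. We check here that it is $\mathsf C$; nothing above depends on this section. The computation of the underlying bimodule repeats [BFO, Lemma 2.1 and Proposition 3.1], which are needed there to define $\widehat{hc}$. The two possible left–right conventions differ by $g\mapsto g^{-1}$.

Let $\lambda$ be regular, and let $\widetilde{\mathcal B}$ be the base affine space. For a complex $\mathcal N$ of $D$-modules on $\widetilde{\mathcal B}\times\widetilde{\mathcal B}$, let $A*_i\mathcal N$ be the direct image of $A\boxtimes\mathcal N$ along
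$$a_1(g,p,q)=(gp,q),\qquad a_2(g,p,q)=(p,g^{-1}q).$$
Each $a_i$ is a principal $G$-bundle, so its relative de Rham complex is a Chevalley–Eilenberg complex. Hence
$$R\Gamma(A*_1\mathcal N)=A\otimes^{\mathbf L}_UR\Gamma(\mathcal N),\qquad R\Gamma(A*_2\mathcal N)=R\Gamma(\mathcal N)\otimes^{\mathbf L}_UA.\tag{10}$$
Write $R\Gamma^\lambda$ for the part of $R\Gamma$ on which $\mathfrak t\oplus\mathfrak t$ has generalized eigenvalue $(\lambda,-\lambda-2\rho)$.

**The bimodule.** Let $\delta$ be the direct image of $\mathcal O_{\widetilde{\mathcal B}}$ under the diagonal. By base change, the horocycle transform of $A$ pulls back to $A*_1\delta$. Thus $\widehat{hc}(A)=R\Gamma^\lambda(A*_1\delta)$.

Only one weight space of $R\Gamma(\delta)$ for the diagonal torus contributes. By the standard computation on the flag variety (see [BeGi, §2]), it is
$$R\Gamma(\widetilde{\mathcal B},\mathcal D_{\widetilde{\mathcal B}})^T=U\otimes_Z\operatorname{Sym}\mathfrak t.$$
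This is free over $U$. By (10), $\widehat{hc}(A)$ is the generalized $\lambda$-eigenspace of $A\otimes_Z\operatorname{Sym}\mathfrak t$. That eigenspace is $eA$, because $Z\to\operatorname{Sym}\mathfrak t$ is étale at $\lambda$.

**The half-braiding.** In [BFO] it is obtained by applying $R\Gamma^\lambda$, for equivariant $\mathcal N$, to
$$(A*_1\delta)*\mathcal N\ \cong\ A*_1\mathcal N\ \cong\ A*_2\mathcal N\ \cong\ \mathcal N*(A*_1\delta).$$
Let $X=R\Gamma^\lambda(\mathcal N)\in\mathcal H$. Each identification in (10) involves only one of the two variables, so it commutes with convolution in the other. The outer isomorphisms therefore become $eA\otimes_UX=A\otimes_UX$ and $X\otimes_UA=X\otimes_UeA$.

The middle isomorphism comes from the equivariance of $\mathcal N$ and the equality $a_1=a_2\sigma$, where $\sigma(g,p,q)=(g,gp,gq)$. On sections it is the $\mathcal O$-linear extension of $y\mapsto(g\mapsto gy)$. It therefore sends $a\otimes y$ to $y_0\otimes y_1a$, which is $\beta_X$. Thus $\widehat{hc}\cong\mathsf C$.
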